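\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Met}{\mathcal{H}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Perf}{\mathit{Perf}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fib}{\mathrm{fib}}

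\begin{document}

\title{Hyperbolic Lagrangian fillings in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed graded Legendrian in standard contact $\R^{2n+1}$, $n \geq 3$, has only finitely many hyperbolic graded spin exact Lagrangian fillings up to diffeomorphism. Cusps and totally geodesic boundary are allowed. When $n+1$ is odd, we recover the volume of a filling from an element of $K_{n+1}(\C)$ attached to sheaves with singular support on the Legendrian. This element is built from local data on the front, without any classification of front singularities. More generally, the Borel numbers of all flat bundles with given boundary values, on all such fillings at once, form a finite set. As a further application, these fillings dominate only finitely many odd dimensional closed hyperbolic manifolds.
\end{abstract}

\maketitle

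{\small \tableofcontents}

\section{Introduction}

An exact Lagrangian filling of a closed Legendrian submanifold, $\Lambda$, of standard contact $\R^{2n+1}$ is an exact Lagrangian, $L$, in the symplectization that is compact apart from a cylindrical end over $\Lambda$. A basic problem is to decide how much of the topology of $L$ is dictated by $\Lambda$, and in particular whether only finitely many topological types can occur.

Several restrictions are known: (i) for $n$ odd, the Euler characteristic of an oriented filling is determined by the Thurston--Bennequin number \cite{Ch, Gol1}; (ii) the homology of $L$ is a linearization of the Legendrian contact homology (abbrv. LCH) of $\Lambda$ \cite{Ek, DR}; (iii) for graded spin fillings, the stable Morse number of $L$ is at most the number of Reeb chords of $\Lambda$ \cite{DRG}; (iv) for simply connected fillings, LCH carries information about the loop space of $L$ \cite{EL}. In the other direction, a single Legendrian can have arbitrarily many topologically distinct fillings \cite{CGHS}, and infinitely many fillings up to Hamiltonian isotopy \cite{CG, Gol2}. Moreover, every parallelizable manifold with boundary of dimension at least $3$ fills some Legendrian \cite{EGL}.

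For $1$-dimensional Legendrians, (i) settles the finiteness problem for orientable fillings. For aspherical fillings of higher dimension, the restrictions above bound at best a number of handles, and this leaves room for infinitely many manifolds even among hyperbolic ones. For instance, there is a finite volume hyperbolic $5$-manifold that fibers over the circle \cite{IMM}. Its cyclic covers have handle decompositions of bounded size, while their volumes tend to infinity.

In this article, we settle the finiteness problem for graded spin hyperbolic fillings of dimension at least $4$. Let $Y$ be a complete hyperbolic manifold of finite volume whose boundary is compact, totally geodesic, and possibly empty. We call a compact manifold {\bf hyperbolic} if it is obtained from some such $Y$ by truncating the cusps and removing finitely many (possibly zero) disjoint open balls.

\begin{theorem} \label{thm:Main}
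Let $\Lambda \subset \R^{2n+1}$, $n \geq 3$, be a closed graded Legendrian. Up to diffeomorphism, only finitely many hyperbolic manifolds occur as graded spin fillings of $\Lambda$.
\end{theorem}

When $\Lambda$ is connected, a graded filling is just one with vanishing Maslov class. If $d = n+1$ is even, then the theorem follows from (i) and the Gauss--Bonnet formula. The substance is in odd dimensions, where we deduce it from a statement about arbitrary fillings. A flat complex vector bundle $V$ with a hermitian metric $h$ has a closed $d$-form, $c(V,h)$, representing its Borel class; see Section \ref{ssec:Borel}.

\begin{theorem} \label{thm:Flat}
Let $\Lambda \subset \R^{2n+1}$ be a closed graded Legendrian with $n \geq 2$ even, and fix a flat bundle $W$ on $\Lambda$ with a metric $h_W$. As $L$ ranges over all graded spin fillings of $\Lambda$, and $(V,h)$ over all flat bundles with metric on $L$ that restrict to $(W,h_W)$, the integral $\int_L c(V,h)$ takes only finitely many values.
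\end{theorem}

The proof goes through sheaves. A flat bundle on a filling produces a sheaf with singular support on $\Lambda$ \cite{JT, Li}. Near each point of the front, such a sheaf is an extension of a constant sheaf and pieces that come from the individual branches of $\Lambda$. Assembling these local decompositions gives an invariant in $K_d(\C)$. The Borel regulator of the invariant is constant in algebraic families, and the sheaves in question lie in finitely many such families. On the other hand, the regulator computes $\int_L c(V,h)$. Thus, we can compare fillings that are not related by any map.

The construction is close in spirit to Beilinson's $K$-theoretic characteristic cycle \cite{Be} and to higher Reidemeister torsion \cite{BL, DWW, Ig}. Higher torsion has been applied to Legendrians, by way of generating families, in \cite{AGI, AGIS}. The use of half-spin representations to express hyperbolic volume as a regulator is due to Goncharov \cite{Gon}. For a single closed manifold, finiteness of the set of volumes of representations goes back to Reznikov \cite{Re}.

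Section \ref{sec:Background} collects what we need about fillings, sheaves, and the Borel class. The invariant is constructed in Section \ref{sec:Def}, where its regulator is shown to take finitely many values; see Theorem \ref{thm:Summary}. In Section \ref{sec:Compute}, we evaluate it on fillings and obtain a version of Theorem \ref{thm:Flat} that is flexible enough to handle cusps. Theorem \ref{thm:Main} is proved in Section \ref{sec:Hyp}, and Section \ref{sec:Examples} contains examples and an application to maps of non-zero degree. No holomorphic curves are used.

\section{Background} \label{sec:Background}

Throughout, $d = n+1$ and $X = \R^n \times \R$. In Sections \ref{ssec:Borel}--\ref{sec:Compute}, we assume that $d = 2m-1 \geq 3$ is odd.

\subsection{Legendrians and fillings} \label{ssec:Fillings}

Let $S \subset \R^k$ be open, and let $\Lambda \subset J^1S$ be an embedded Legendrian. We write $\pi : \Lambda \to S \times \R$ for the {\bf front projection}, and $z$ for the coordinate on $\R$. We say $\Lambda$ is {\bf finite} if its {\bf base projection}, $\Lambda \to S$, is proper with finite fibers. A point of the front is {\bf simple} if it has a single preimage in $\Lambda$ and the base projection is a local diffeomorphism there. For finite $\Lambda$, almost every vertical line meets the front only in simple points, and the preimages of simple points are dense in $\Lambda$. [Use Sard's theorem, and the fact that distinct sheets of an embedded Legendrian cross transversally.]

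Now let $\Lambda \subset \R^{2n+1} = J^1\R^n$ be closed. A {\bf filling} is a connected embedded Lagrangian in the symplectization that agrees with the positive half of the cylinder over $\Lambda$ outside a compact set, and on which the Liouville form has a primitive vanishing along this end. We use the same letter, $L$, for the compact manifold with boundary $\Lambda$ obtained by truncation. The filling is {\bf graded} if it has a grading (Maslov potential) extending that of $\Lambda$.

The symplectization is identified with $T^*(\R^n \times \R_{>0})$, so $L$ lifts to a Legendrian in $J^1(\R^n \times \R_{>0})$. Denote the last base coordinate by $s$. The front of the lift is empty for small $s$, and for large $s$ it is the front of $\Lambda$ dilated by $s$ in the $z$-direction. After dividing $z$ by $s$ and rescaling $s$, we get a Legendrian $\widetilde{L}$ whose front in $X \times \R_{>0}$ agrees with $\pi(\Lambda) \times [1,\infty)$ for $s \geq 1$.

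Our theorems are unaffected by a Legendrian isotopy of $\Lambda$, or by a compactly supported Hamiltonian isotopy of $L$. For a generic Legendrian, all germs of the base projection have finite multiplicity, and this is an open condition. [The local algebra of such a germ is that of a critical point of a generating family \cite{AGV}, and critical points of infinite multiplicity have infinite codimension \cite{To}.] By \cite[Corollary 6.25]{CE}, we may therefore assume that $\Lambda$ is real analytic and satisfies this condition. The end of $\widetilde{L}$ then satisfies it as well, and a compactly supported perturbation makes $\widetilde{L}$ finite. We make these assumptions from now on.

\subsection{Sheaves} \label{ssec:Sheaves}

The coefficient ring, $R$, will be the coordinate ring of a smooth connected affine complex variety; this includes $R=\C$. A {\bf sheaf} is an object of the derived $\infty$-category of sheaves of $R$-modules, and all functors are derived.

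We identify $J^1S$ with the rays of covectors on $S \times \R$ that are positive on $\partial_z$. A sheaf has {\bf singular support in} $\Lambda$ if the non-zero part of its singular support lies in the cone over $\Lambda$. For $U \subset S \times \R$ open, $\Sh_\Lambda(U)$ denotes the category of such sheaves on $U$ with perfect stalks.

Suppose $\Lambda$ is finite, graded, and spin. We use the following facts from \cite[Chapters 6 and 7]{KS} and \cite[Part 10]{Gu}; see \cite{JT} for the $\infty$-categorical formulation.

\begin{enumerate}
\item[(S1)] The Kashiwara--Schapira stack of $\Lambda$ has a global simple object, $\mathcal{B}$, over $\Z$. The choices of $\mathcal{B}$ compatible with the grading form a torsor under $H^1(\Lambda;\Z/2)$. For $F$ on $U$ with singular support in $\Lambda$, the {\bf microlocalization} $\mu(F) = \muhom(\mathcal{B},F)$ is a locally constant sheaf on $\pi^{-1}(U)$. It vanishes when $F$ is locally constant, and $\muhom(F,G) \cong \mathcal{H}om(\mu F, \mu G)$ along $\Lambda$.
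\item[(S2)] Above a simple point, the stalk of $\mu(F)$ is the cone of the map between the stalks of $F$ on the two sides of the front, up to a shift given by the grading.
\item[(S3)] For every $p \in \Lambda$, there is a sheaf over $\Z$ near $\pi(p)$ whose singular support is in the branch of $\Lambda$ through $p$, and whose microlocalization along that branch is $\Z$.
\end{enumerate}

By (S2), $\mu(F)$ has perfect stalks when $F$ does, and $\mu$ commutes with change of coefficient ring.

The one global result that we need is sheaf quantization. The following is the case of empty negative end of \cite[Theorem 3.1]{Li}; compare \cite{Gu, JT}.

\begin{theorem} \label{thm:Quant}
Let $L$ be a graded spin filling, with a simple object chosen on $\widetilde{L}$. For every flat complex vector bundle $V$ on $L$, there is a sheaf $F$ on $X \times \R_{>0}$ with singular support in $\widetilde{L}$, vanishing for $z \ll 0$, such that $\mu(F) \cong V$.
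\end{theorem}

Since $F$ is locally constant away from the front, its support meets $X \times (0,2]$ in a compact set. Over $s>1$, it is the pullback of a compactly supported sheaf, $F_+$, on $X$ with singular support in $\Lambda$ \cite[Proposition 5.4.5]{KS}.

\subsection{The Borel class} \label{ssec:Borel}

For a flat bundle $(V,\nabla)$ with a hermitian metric $h$, set $\omega = h^{-1}\nabla h$ and
\[
c(V,h) = i^{1-m}\, \tr(\omega^{d}).
\]
This is a real closed form whose cohomology class is independent of $h$ \cite{KT, BL}. It is pulled back from a $GL_r(\C)$-invariant form, also denoted $c$, on the space $\Met_r$ of hermitian metrics on $\C^r$. Because $d \geq 3$, the class is {\bf rigid}, meaning that it is constant in smooth connected families of flat bundles \cite{CS, KT}. The form is additive under direct sums, and
\begin{equation} \label{eq:Tensor}
c(V \otimes V') = \rk(V')\, c(V) + \rk(V)\, c(V').
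\end{equation}
[The forms $\omega \otimes 1$ and $1 \otimes \omega'$ anticommute, and $\tr(\omega^{2k}) = 0$ for $k>0$.]

Let $K(\cdot)$ denote the connective algebraic $K$-theory spectrum of a ring or of a stable $\infty$-category. It commutes with filtered colimits, satisfies the additivity theorem, and takes $\C$-linear categories and functors to $K(\C)$-modules and module maps \cite{BGT1, BGT2}. Being additive, the class of $c$ is primitive in $H^d(BGL(\C)^+;\R)$. Hence, it is induced by a map of spectra, the {\bf Borel regulator},
\[
b : K(\C) \to \Sigma^d H\R.
\]

\begin{lemma} \label{lem:Regulator}
\begin{enumerate}
\item If $x \in K_j(\C)$ and $y \in K_{d-j}(\C)$ with $0<j<d$, then $b(xy) = 0$.
\item If $x \in K_d(R)$, then $b$ has the same value on all specializations of $x$ at closed points of $\mathrm{Spec}\, R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product is induced by the virtual bundle $(V - \rk V) \otimes (V' - \rk V')$ on $BGL(\C)^+ \wedge BGL(\C)^+$ \cite{Lo}, so (1) follows from (\ref{eq:Tensor}). For (2), represent a multiple of the Hurewicz image of $x$ by a closed oriented manifold with a homomorphism from its fundamental group to some $GL_k(R)$. Specializing gives a smooth family of flat bundles over a connected parameter space, and rigidity applies.
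\end{proof}

\subsection{Markings and Borel numbers} \label{ssec:Markings}

Let $P \subset GL_r(\C)$ be the stabilizer of a flag, and $M$ its Levi quotient. A metric on $\C^r$ induces metrics on the successive quotients of the flag. This gives an equivariant map $\gr : \Met_r \to \Met_M$, where $\Met_M$ is the product of the spaces of metrics on the quotients. Let $c_M$ be the sum of the forms $c$ on the factors. The next lemma is a standard rescaling argument, cf. \cite{BL}.

\begin{lemma} \label{lem:Eta}
There is a $P$-invariant form $\eta$ on $\Met_r$ with $d\eta = c - \gr^* c_M$.
\end{lemma}

\begin{proof}
Given $h$, split the flag orthogonally. For $t \geq 1$, let $h_t$ be $h$ multiplied by $t^{2k}$ on the $k$-th summand. The map $(h,t) \mapsto h_t$ is $P$-equivariant. In a unitary frame for $h_t$, we have
\[
\omega = \omega_0 + 2D\,t^{-1}dt + O(t^{-1}).
\]
Here, $\omega_0$ is the block diagonal form belonging to the quotients, $D$ is multiplication by $k$ on the $k$-th summand, and the error has no $dt$ term. Thus, the restriction of $c(h_t)$ to a slice $t=\mathrm{const}$ tends to $\gr^*c_M$. The $dt$ component is a constant times $\tr(D\omega_0^{d-1})\,t^{-1} + O(t^{-2})$, and the trace vanishes on each block because $d-1$ is even and positive. So, the $dt$ component can be integrated over $[1,\infty)$. Up to sign, the result is $\eta$.
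\end{proof}

Fix such an $\eta$ for every $P$, with $\eta = 0$ when $P = GL_r(\C)$.

\begin{definition}
A {\bf boundary type} of rank $r$ is a flat bundle $\overline{W}$ of rank $r$ on $\Lambda$, written over each component as an ordered direct sum of flat bundles, with a metric on each summand. A {\bf marking} of a local system of free $R$-modules on $\Lambda$ is a flag of local subsystems over each component, together with isomorphisms from the successive quotients to the summands of $\overline{W} \otimes R$. A flat bundle on a filling is {\bf marked} if its restriction to $\Lambda$ is.
\end{definition}

For a marked flat bundle $V$ on an oriented filling $L$, choose a metric $h$ that induces the given metrics on the quotients. Define the {\bf Borel number}
\[
\Bor(L,V) = \int_L c(V,h) - \int_\Lambda \eta(V,h).
\]
By Stokes' theorem and Lemma \ref{lem:Eta}, this is independent of $h$.

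\section{Definition of the invariant $I(F)$} \label{sec:Def}

In Sections \ref{ssec:Local} and \ref{ssec:KSheaf}, $\Lambda \subset J^1S$ is any finite, graded, spin Legendrian with a chosen simple object. These sections will be applied both to the closed Legendrian and to $\widetilde{L}$.

\subsection{Sheaves near a point of the front} \label{ssec:Local}

Let $y = (x,t) \in S \times \R$. A {\bf box} at $y$ is a set $U = B \times (t-\delta,t+\delta)$, with $B$ a ball centered at $x$, such that the front misses both $\{x\} \times (t,t+\delta]$ and $\overline{B} \times \{t+\delta\}$. Since $\Lambda$ is finite, boxes form a neighborhood basis at $y$.

\begin{lemma} \label{lem:Box}
Let $F$ be a sheaf on a box $U$ at $y$ with singular support in $\Lambda$.
\begin{enumerate}
\item The map $\Gamma(U;F) \to F_y$ is an isomorphism, and both sides agree with the stalks of $F$ near the top of $U$.
\item Any stalk of $F$ is obtained from $F_y$ by taking finitely many cones with shifted stalks of $\mu(F)$. The number of cones and the shifts do not depend on $F$.
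\end{enumerate}
\end{lemma}

\begin{proof}
All covectors in the singular support are non-negative on $\partial_z$. Therefore, restriction of sections from $B \times (t_0,t_2)$ to $B \times (t_1,t_2)$ is an isomorphism for $t_0<t_1<t_2$ \cite[Proposition 5.2.3]{KS}. So, $\Gamma(U;F)$ is the stalk of $F$ near the top of $U$, where $F$ is constant. Among the smaller boxes at $y$, those whose top is joined to the top of $U$ by a cylinder missing the front are cofinal. Restriction to any of these is an isomorphism, and (1) follows.

By (1), any stalk of $F$ equals the stalk at a point slightly higher that is off the front. We may move this point so that the segment from it to the top of $U$ meets the front in finitely many simple points. Then, (2) follows from (S2).
\end{proof}

In particular, the sheaves in (S3) and Theorem \ref{thm:Quant} may be taken to have perfect stalks. [In (S3), replace $F$ by the cone of the map to $F$ from the constant sheaf with stalk $F_y$.]

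Let $\mathcal{C}_y$ be the colimit of $\Sh_\Lambda(U)$ over neighborhoods of $y$. The constant sheaves form a copy of $\Perf(R)$ in $\mathcal{C}_y$. By Lemma \ref{lem:Box}, its inclusion has the right adjoint $F \mapsto F_y$. Thus, $\mathcal{C}_y$ has a semi-orthogonal decomposition into $\Perf(R)$ and $\mathcal{C}^0_y = \{F \,|\, F_y = 0\}$.

\begin{proposition} \label{prop:Local}
Microlocalization gives an equivalence
\[
\mathcal{C}_y^0 \longrightarrow \prod_{p \in \pi^{-1}(y)} \Perf(R).
\]
\end{proposition}

\begin{proof}
The stalk at $y$ of the Sato triangle \cite[Sections 4.3 and 4.4]{KS} is a fiber sequence
\[
\mathop{\mathrm{colim}}_{U \ni y} \mathrm{Hom}\big(\Gamma_c(U;F), \Gamma(U;G)\big)[\ast] \to \mathrm{Hom}_{\mathcal{C}_y}(F,G) \to \bigoplus_{p \in \pi^{-1}(y)} \muhom(F,G)_p,
\]
where $[\ast]$ is a shift depending only on $\dim S$. If $G_y = 0$, then $\Gamma(U;G) = 0$ for all small boxes, and the first term vanishes. By (S1), the functor is fully faithful. It is essentially surjective, since we can tensor the sheaves from (S3), normalized to have zero stalk at $y$, with arbitrary objects of $\Perf(R)$.
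\end{proof}

\subsection{The sheaf of spectra $\K_\Lambda$} \label{ssec:KSheaf}

Let $\K_\Lambda$ be the sheaf of spectra on $S \times \R$ associated to the presheaf $U \mapsto K(\Sh_\Lambda(U))$. We write $K$ for the constant sheaf with value $K(R)$ on any space.

\begin{proposition} \label{prop:Sequence}
Inclusion of locally constant sheaves and microlocalization induce a fiber sequence of sheaves of $K(\C)$-modules,
\begin{equation} \label{eq:Sequence}
K \to \K_\Lambda \to \pi_* K,
\end{equation}
that is natural in $R$.
\end{proposition}

\begin{proof}
Writing $\mathit{Loc}$ for locally constant sheaves with perfect stalks, we have functors
\[
\mathit{Loc}(U) \to \Sh_\Lambda(U) \xrightarrow{\ \mu\ } \mathit{Loc}(\pi^{-1}U),
\]
natural in $U$ and $R$, whose composition is zero. Apply $K$-theory and sheafify. The first term becomes $K$. The last becomes $\pi_*K$, because $\pi$ is proper with finite fibers. On a manifold, a fiber sequence of sheaves of spectra can be recognized on stalks. As $K$-theory commutes with filtered colimits, the sequence of stalks at $y$ is
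\[
K(R) \to K(\mathcal{C}_y) \to \prod_{p \in \pi^{-1}(y)} K(R).
\]
This is a split fiber sequence by Proposition \ref{prop:Local} and additivity.
\end{proof}

\begin{lemma} \label{lem:Simple}
A simple point of the front has a neighborhood $U$, which is an open ball cut in half by the front, with $\Gamma_c(U;\K_\Lambda) = 0$.
\end{lemma}

\begin{proof}
Let $j_\pm$ be the inclusions of the two open halves of $U$. Restriction gives a map $\K_\Lambda \to j_{+*}K \oplus j_{-*}K$. At a point $y$ of the front, it sends the two summands of $K(\mathcal{C}_y) = K(R) \oplus K(\mathcal{C}^0_y)$ to $K(R) \oplus K(R)$ by $(1,1)$ and $(0,\pm 1)$, according to Lemma \ref{lem:Box} and (S2). So, it is an equivalence. Each of $j_{\pm *}K$ is the constant sheaf on a closed half-space, and this has no compactly supported cohomology.
\end{proof}

\subsection{The invariant} \label{ssec:Invariant}

We return to a closed Legendrian $\Lambda \subset J^1\R^n$ as in Section \ref{ssec:Fillings}, and fix a simple object and a boundary type $\overline{W}$ of rank $r$. Put $A_\Lambda = \Gamma_c(X;\K_\Lambda)$. Since $X \cong \R^d$, (\ref{eq:Sequence}) gives a fiber sequence
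\begin{equation} \label{eq:Global}
\Sigma^{-d}K(R) \to A_\Lambda \to \Gamma(\Lambda;K).
\end{equation}

A {\bf marked sheaf} over $R$ is a compactly supported $F \in \Sh_\Lambda(X)$ such that $\mu(F)$ is a local system of free modules in degree $0$, together with a marking of $\mu(F)$. Such an $F$ defines a point $[F]$ of the infinite loop space of $A_\Lambda$ lying over $[\mu(F)]$. The additivity theorem, applied to the marking, gives a path $\theta_F$ from $[\mu(F)]$ to $[\overline{W} \otimes R]$ in $\Gamma(\Lambda;K)$.

Fix a marked sheaf $F_0$ over $\C$ for reference. The point $[F] - [F_0 \otimes R]$ and the path $\theta_F - \theta_{F_0 \otimes R}$ together give a point in the fiber of $A_\Lambda \to \Gamma(\Lambda;K)$. By (\ref{eq:Global}), its path component is an element
\[
I(F) \in K_d(R).
\]
This element depends only on the isomorphism class of the marked sheaf, and it is compatible with specialization to closed points of $\mathrm{Spec}\,R$.

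\subsection{Families of marked sheaves}

\begin{proposition} \label{prop:Families}
There are finitely many rings $R_\alpha$ and marked sheaves $\mathcal{F}_\alpha$ over $R_\alpha$ such that every marked sheaf over $\C$ is isomorphic to a specialization of some $\mathcal{F}_\alpha$.
\end{proposition}

\begin{proof}
Let $Q \subset X$ be a cube containing the front in its interior. As $\Lambda$ is analytic, $Q$ has a finite subanalytic triangulation, $\mathcal{T}$, such that all compactly supported sheaves with singular support in $\Lambda$ are supported in $Q$ and are $\mathcal{T}$-constructible \cite[Sections 8.2--8.4]{KS}. Bounded $\mathcal{T}$-constructible complexes form the derived category of modules over the incidence algebra of the face poset of $\mathcal{T}$ \cite[Theorem 8.1.11]{KS}. This algebra is finite dimensional and has finite global dimension.

\medskip

\noindent {\bf Step 1.} {\it Bounding the size.} By Lemma \ref{lem:Box} (2), the stalk of a marked sheaf over $\C$ along any simplex has bounded dimension and lies in a bounded range of degrees. Therefore, only finitely many graded projective modules $E$ underlie the minimal projective resolutions of marked sheaves. For each $E$, the differentials on $E$ form an affine variety, $Z_E$, that carries a tautological $\mathcal{T}$-constructible complex with perfect stalks.

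\medskip

\noindent {\bf Step 2.} {\it Imposing the singular support.} The singular supports of all $\mathcal{T}$-constructible sheaves lie in one closed conic subanalytic Lagrangian. Remove from its regular part the zero section and the cone over $\Lambda$, and choose a generic point in each of the finitely many remaining components. By involutivity, a $\mathcal{T}$-constructible sheaf has singular support in $\Lambda$ if and only if its microstalks at these points vanish. Also choose one preimage of a simple point in each component of $\Lambda$, and take the cone from (S2) there.

Applied to the tautological complex, these finitely many functors give perfect complexes on $Z_E$ whose formation commutes with base change. By generic freeness, we can stratify $Z_E$ by finitely many smooth connected affine varieties over which all their cohomology modules are free. Discard the strata that contain no sheaf admitting a marking. Over each remaining stratum, $Z$, the tautological complex has singular support in $\Lambda$, and its microlocalization is a local system of free modules of rank $r$ in degree $0$.

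\medskip

\noindent {\bf Step 3.} {\it Adding the marking.} Let $\Lambda_1, \ldots, \Lambda_k$ be the components of $\Lambda$. The microlocalization is given by homomorphisms $\rho_j : \pi_1\Lambda_j \to GL_r(\mathcal{O}(Z))$. Consider the set of $(\zeta, g_1, \ldots, g_k) \in Z \times GL_r(\C)^k$ such that each $g_j \rho_j(\zeta) g_j^{-1}$ is block upper triangular, with diagonal blocks given by the monodromy of the summands of $\overline{W}$. This is a closed subvariety, and it carries a marked sheaf. Every marking of every sheaf in the family $Z$ occurs at one of its points. Stratifying it by smooth connected affine varieties produces the $R_\alpha$.
\end{proof}

The outcome of this section is the following.

\begin{theorem} \label{thm:Summary}
For a fixed boundary type, $b(I(F))$ takes only finitely many values as $F$ ranges over the marked sheaves over $\C$.
\end{theorem}

\begin{proof}
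Each $I(F)$ is a specialization of one of the classes $I(\mathcal{F}_\alpha) \in K_d(R_\alpha)$. Apply Lemma \ref{lem:Regulator} (2).
\end{proof}

\section{Computation of the invariant for a filling} \label{sec:Compute}

This section is devoted to the next theorem. Theorem \ref{thm:Flat} is the case where the boundary type has a single summand over each component.

\begin{theorem} \label{thm:Marked}
Fix a boundary type on $\Lambda$. As $L$ ranges over the graded spin fillings and $V$ over the marked flat bundles on $L$, the number $\Bor(L,V)$ takes only finitely many values.
\end{theorem}

By (S1), there are finitely many possibilities for the orientation and the simple object that a filling induces on $\Lambda$. So, we may assume that all fillings under consideration induce the same ones. Fix one pair $(L_0,V_0)$. Let $F^0$ be a quantization of $V_0$ as in Theorem \ref{thm:Quant}, and take $F^0_+$ as the reference sheaf in Section \ref{ssec:Invariant}.

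For another pair $(L,V)$ with quantization $F$, form the closed connected oriented $d$-manifold
\[
N = L \cup_\Lambda (-L_0).
\]
The classes of $V$ and $V_0$, glued along $\Lambda$ by the paths coming from the markings, give an element $\xi \in \pi_0\Gamma(N;K)$. In this section, $K = K(\C)$. The proof consists of three computations:
\begin{enumerate}
\item A module map $T : \Gamma(N;K) \to \Sigma^{-d}K$ takes $\xi$ to $I(F_+)$.
\item The regulator of $T(\xi)$ is determined by $\langle b(\xi),[N]\rangle$ and $T(1)$.
\item The number $\langle b(\xi),[N]\rangle$ is a difference of Borel numbers.
\end{enumerate}
These are carried out in Lemmas \ref{lem:T}, \ref{lem:Module}, and \ref{lem:DeRham}.

\subsection{The map $T$}

\begin{lemma} \label{lem:T}
There is a map of $K$-modules $T : \Gamma(N;K) \to \Sigma^{-d}K$, independent of $V$ and $V_0$, such that:
\begin{enumerate}
\item $T(\xi) = I(F_+)$.
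\item The composition of $T$ with the map $\Sigma^{-d}K \to \Gamma(N;K)$ induced by a degree one map $N \to S^d$ is $\pm 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_L = \Gamma_c(X \times (0,2]; \K_{\widetilde{L}})$. The constant sheaf has no compactly supported cohomology on the half-space $X \times (0,2]$. Hence, by Proposition \ref{prop:Sequence}, microlocalization is an equivalence
\[
A_L \simeq \Gamma(L;K).
\]
Over $s>1$, pulling sheaves back from $X$ gives a map from the pullback of the sequence (\ref{eq:Sequence}) for $\Lambda$ to the sequence for $\widetilde{L}$. It is an equivalence on the outer terms, and so on the middle term. Restriction to $s=2$ therefore gives a map $A_L \to A_\Lambda$ covering $\Gamma(L;K) \to \Gamma(\Lambda;K)$, and it takes $[F]$ to $[F_+]$. The same applies to $L_0$. Using the difference of the two restriction maps, define $T$ as the composition
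\[
\Gamma(N;K) \simeq \fib\big(A_L \oplus A_{L_0} \to \Gamma(\Lambda;K)\big) \longrightarrow \fib\big(A_\Lambda \to \Gamma(\Lambda;K)\big) \simeq \Sigma^{-d}K.
\]
In the first fiber, $\xi$ is represented by $([F],[F^0])$ together with the path $\theta_{F_+} - \theta_{F^0_+}$. Its image is the point that defines $I(F_+)$, which proves (1).

By construction, the composition of $T$ with the Mayer--Vietoris map $\Sigma^{-1}\Gamma(\Lambda;K) \to \Gamma(N;K)$ is the connecting map of (\ref{eq:Global}). Take $U \subset X$ as in Lemma \ref{lem:Simple}, and let $D = \pi^{-1}(U)$, an open $n$-disk. The map in (2) is induced by collapsing onto the product of $D$ with a collar interval. By naturality of (\ref{eq:Sequence}) under extension by zero, its composition with $T$ is the connecting map
\[
\Sigma^{-1}\Gamma_c(D;K) \to \Gamma_c(U;K).
\]
This is an equivalence because $\Gamma_c(U;\K_\Lambda) = 0$. Both sides are $\Sigma^{-d}K$, so it is multiplication by a unit of $K_0(\C) = \Z$.
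\end{proof}

\subsection{The regulator of $T(\xi)$}

\begin{lemma} \label{lem:Module}
We have $b(T\xi) = \pm \langle b(\xi),[N]\rangle + r\, b(T(1))$.
\end{lemma}

\begin{proof}
Rationally, $\pi_*\Gamma(N;K)$ is the free $K_*(\C)$-module on $H^*(N;\Q)$. So, we can write $\xi$ as a sum of terms $x \otimes a$ with $x \in H^j(N;\Q)$ and $a \in K_j(\C)$. As $T$ is a module map, it takes such a term to $\pm a \cdot T(x \otimes 1)$, where $T(x \otimes 1) \in K_{d-j}(\C) \otimes \Q$.

The terms with $0<j<d$ do not contribute to $b(T\xi)$ by Lemma \ref{lem:Regulator} (1). Since $N$ is connected, the part with $j=0$ is $r \cdot 1$. By Lemma \ref{lem:T} (2), the terms with $j=d$ contribute $\pm \sum b(a)\langle x,[N]\rangle = \pm\langle b(\xi),[N]\rangle$.
\end{proof}

\subsection{Comparison with Borel numbers}

\begin{lemma} \label{lem:DeRham}
We have $\langle b(\xi),[N]\rangle = \Bor(L,V) - \Bor(L_0,V_0)$.
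\end{lemma}

\begin{proof}
All groups are discrete in this proof. Let $G = GL_r(\C)$, and let $P_j$ and $M_j$ be the parabolic and Levi groups belonging to the component $\Lambda_j$. Form a space $\mathcal{X}$ from $BG$ and the $BM_j$ by attaching cylinders $BP_j \times [0,1]$ along the maps $BP_j \to BG$ and $BP_j \to BM_j$.

The marked bundles give a map $f: N \to \mathcal{X}$. It takes $L$ and $L_0$ to $BG$, takes a collar on each side of $\Lambda_j$ across the $j$-th cylinder, and takes $\Lambda_j$ to $BM_j$ by the classifying map of $\overline{W}$. The additivity theorem extends the tautological $K$-theory class of $BG$ to a class $u$ on $\mathcal{X}$, and $\xi = f^*u$.

Each $BP_j \to BM_j$ is a real homology isomorphism \cite{NS}. Hence, $H^d(\mathcal{X};\R) \to H^d(BG;\R)$ is an isomorphism, and $b(u)$ is the only extension of the Borel class. To write it down, model $BG$, $BP_j$, and $BM_j$ by the homotopy quotients of the contractible manifolds $\Met_r$, $\Met_r$, and $\Met_{M_j}$. By Lemma \ref{lem:Eta}, the invariant forms $c$, $\eta_j$, and $c_{M_j}$ together give a cocycle on $\mathcal{X}$. It extends the Borel class, so it represents $b(u)$. Metrics on $V$ and $V_0$ as in Section \ref{ssec:Markings} realize $f$ in these models. The value of the cocycle on $f_*[N]$ is then
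\[
\Big(\int_L c(V) - \int_\Lambda \eta(V)\Big) - \Big(\int_{L_0} c(V_0) - \int_\Lambda \eta(V_0)\Big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Marked}]
Apply Lemma \ref{lem:T} (1) a second time, to the trivial line bundles on $L$ and $L_0$ with their evident markings. This gives $T(1) = I'(F'_+)$, where $F'$ is a quantization of the trivial line bundle on $L$ and $I'$ is the invariant for the trivial boundary type of rank $1$. The three lemmas now give
\[
\pm\big(\Bor(L,V) - \Bor(L_0,V_0)\big) = b(I(F_+)) - r\, b(I'(F'_+)).
\]
The reference sheaves for $I$ and $I'$ come from $L_0$, so they are fixed. By Theorem \ref{thm:Summary}, the right side takes finitely many values.
\end{proof}

\section{Hyperbolic fillings} \label{sec:Hyp}

\subsection{Volume as a Borel class}

Let $d = 2m-1$, and let $\Delta$ be a half-spin representation of $\mathit{Spin}(d,1)$. Then, $E = \Delta \otimes \Delta$ is a representation of $SO_0(d,1)$, say of rank $r$. A $\mathit{Spin}(d)$-invariant metric on $\Delta$ determines an equivariant map $\phi : \Hyp^d \to \Met_r$. The following computation is as in \cite{Gon}.

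\begin{lemma} \label{lem:Spin}
The form $\phi^*c$ is a non-zero multiple, $\kappa$, of the volume form of $\Hyp^d$.
\end{lemma}

\begin{proof}
By (\ref{eq:Tensor}), it is enough to treat $\Delta$, and by invariance we may work at the base point. The infinitesimal translations there act on $\Delta$ by multiples of hermitian Clifford generators $\gamma_1, \ldots, \gamma_d$. Thus, $\omega$ is a non-zero multiple of $\sum \gamma_k e^k$ for an orthonormal coframe $e^k$. Since the $\gamma_k$ anticommute, $\tr(\omega^d)$ is a non-zero multiple of $\tr(\gamma_1 \cdots \gamma_d)\, e^1 \wedge \cdots \wedge e^d$. As $d$ is odd, $\gamma_1 \cdots \gamma_d$ is a non-zero scalar.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

Let $L$ be a graded spin filling obtained from the hyperbolic manifold $Y$. We show that $\Vol(Y)$ lies in a finite set depending only on $\Lambda$, and then deduce the theorem.

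\medskip

\noindent {\bf Step 1.} {\it Even dimensions.}

\medskip

Intersecting $L$ with a push-off of itself shows that $\chi(L) = \pm tb(\Lambda)$, for the boundary orientation of $\Lambda$ \cite{Ch, Gol1}. The number of balls removed from $Y$ is at most the number of components of $\Lambda$. So, $\chi(Y)$ has finitely many possible values. The Gauss--Bonnet formula \cite{KZ}, applied to $Y$ or to its double, shows the same for $\Vol(Y)$.

\medskip

\noindent {\bf Step 2.} {\it Odd dimensions.}

\medskip

Truncate the cusps of $Y$ along horospherical sections at depth $t$, and call the result $Y_t$. Identify $L$ with the complement of some balls in $Y_t$. Let $V$ be the flat bundle given by the holonomy of $Y$ and the representation $E$. Composing the developing map with $\phi$ gives a metric on $V$. We mark $V$ along each component $\Lambda_j$ using a boundary type from a finite list that depends only on $\Lambda$.

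\begin{itemize}
\item Suppose $\Lambda_j$ bounds a removed ball. Precompose the developing map with a map homotopic to the identity that is supported near the ball and collapses it to a point. This does not change the integral of $c$ over $Y_t$, and it makes $V$ and its metric trivial over the ball. We use the trivial boundary type.

\item Suppose $\Lambda_j$ is totally geodesic. Its holonomy is conjugate to a cocompact lattice embedding in $SO_0(d-1,1)$. By Mostow rigidity, there are at most two conjugacy classes of these. For each class, fix an equivariant map from the universal cover of $\Lambda_j$ to $\Hyp^{d-1}$. Its composition with $\phi$ specifies a boundary type with one summand. In a collar of $\Lambda_j$, homotope the developing map to the fixed map inside $\Hyp^{d-1}$. The collar contributes nothing to the integral of $c$, because $\Hyp^{d-1}$ has no non-zero $d$-forms.

\item Suppose $\Lambda_j$ is a cusp section, centered at $\infty \in \partial\Hyp^d$. The stabilizer, $G_\infty$, of $\infty$ preserves the flag in $E$ given by the weights of a translation along a geodesic ending at $\infty$. The unipotent radical of $G_\infty$ acts trivially on the quotients of this flag, and transitively on each horosphere. Hence, the induced metrics on the quotient bundles over $\Lambda_j$ are parallel. The monodromy of these bundles factors through the finite holonomy group of the Bieberbach group $\pi_1\Lambda_j$, so they fall into finitely many isomorphism classes. Isomorphic unitary flat bundles are isometrically isomorphic, and this provides the marking.

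The form $\phi^*\eta$ is invariant under $G_\infty$, which acts transitively on $\Hyp^d$. So, it has constant norm, and $|\int_{\Lambda_j}\eta|$ is at most a constant times the volume of the cusp section.
\end{itemize}

With these markings, Lemma \ref{lem:Spin} gives
\[
\Bor(L,V) = \kappa \Vol(Y_t) + \varepsilon(t),
\]
where $\varepsilon(t) \to 0$ as $t \to \infty$. By Theorem \ref{thm:Marked}, the left side lies in a finite set that depends only on $\Lambda$, and not on $L$ or $t$. Letting $t \to \infty$ shows that $\kappa\Vol(Y)$ lies in the same set.

\medskip

\noindent {\bf Step 3.} {\it Finiteness.}

\medskip

Since $d \geq 4$, there are only finitely many complete hyperbolic $d$-manifolds without boundary below any given volume \cite{Wa}. If $Y$ has boundary, then it is recovered from its double and an isometric involution, and the isometry group of the double is finite. Thus, there are finitely many possibilities for $Y$. The diffeomorphism type of $L$ is determined by $Y$ and the number of removed balls, which is bounded. \qed

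\section{Examples and Extensions} \label{sec:Examples}

\subsection{Existence of hyperbolic fillings}

\begin{example}
Every closed hyperbolic $d$-manifold has a stably parallelizable finite cover, $Y$ \cite{Su}. The complement $L$ of a ball in $Y$ is parallelizable. By \cite{EGL}, for $d \geq 3$ it embeds in the standard ball as an exact Lagrangian with Legendrian boundary, realizing the complexification of a framing. In particular, it is spin with vanishing Maslov class. After removing a ray from the origin that misses $L$, we obtain a graded spin filling of a Legendrian sphere $\Lambda_Y \subset \R^{2n+1}$.

Passing to further covers shows that the volumes in Theorem \ref{thm:Main} are unbounded as $\Lambda$ varies. For $d \geq 4$, the theorem says that the Legendrian isotopy class of $\Lambda_Y$ determines $Y$ up to finitely many possibilities, however the embeddings are chosen.
\end{example}

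\subsection{Maps of non-zero degree}

Theorem \ref{thm:Flat} also restricts fillings that are not hyperbolic, such as those with a hyperbolic connected summand. The following should be compared with Soma's theorem \cite{So} that a single closed $3$-manifold dominates finitely many hyperbolic ones.

\begin{corollary}
Let $\Lambda \subset \R^{2n+1}$ be a closed graded Legendrian with $n \geq 4$ even. Only finitely many closed oriented hyperbolic $(n+1)$-manifolds $Y$ admit a map $f : (L,\Lambda) \to (Y,\mathit{pt})$ of non-zero degree from some graded spin filling $L$. The degrees of all such maps are bounded.
\end{corollary}

\begin{proof}
We may take $f$ to be smooth. Pull back by $f$ the flat bundle and metric on $Y$ given by $E$ and $\phi$. They are trivial on $\Lambda$, and $\int_L c = \kappa \deg(f) \Vol(Y)$. By Theorem \ref{thm:Flat}, this takes finitely many values. Now apply \cite{Wa}.
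\end{proof}

\begin{remark}
In odd dimensions, we used the graded and spin hypotheses to obtain sheaves over $\C$, and we make no claim without them. Our argument also does not decide the finiteness problem for fillings of arbitrary topological type.
\end{remark}

\end{document}
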